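\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\io}{\int_\Omega}
\newcommand{\iio}{\int_0^\infty\!\!\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\nb}{\bar n}
\newcommand{\cb}{\bar c}
\newcommand{\ub}{\bar u}
\newcommand{\zb}{\bar z}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
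\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{Weak--strong uniqueness and Leray's structure theorem for arbitrary weak solutions of chemotaxis-fluid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study the system
\begin{align}\tag{$\star$}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\quad \nabla\cdot u=0
\end{cases}
\end{align}
in a smoothly bounded three-dimensional domain, for a bounded and possibly matrix-valued sensitivity $S$. Winkler and Fuest have shown, in convex domains, that one particular weak solution of the prototypical version of ($\star$) is smooth at most times. Whether all weak solutions share this property was left open.\\[2pt]
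We prove weak--strong uniqueness for ($\star$). It holds even among generalized solutions, for which the first equation is relaxed to a logarithmic supersolution property and a mass inequality. We deduce that \emph{every} weak solution with finite Fisher information whose velocity satisfies the strong energy inequality is classical outside a closed set of times of $\frac12$-dimensional Hausdorff measure zero. Neither an entropy inequality nor convexity nor a structural relation between $S$ and $f$ is required.\\[5pt]
\textbf{AMS Classification (2020):} 35A02, 35B65 (primary); 35K55, 35Q35, 35Q92, 92C17 (secondary)
\end{abstract}

\section{Introduction}
In a suspension of swimming bacteria, the cells climb gradients of the oxygen they consume, the water carries cells and oxygen along, and the weight of the cells drives the water. Following Tuval et al.\ \cite{Tuval}, we describe this by
\begin{align}\label{prob}
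\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c)&\text{in }\Omega\times(0,\infty),\\
c_t+u\cdot\nabla c=\Delta c-nf(c)&\text{in }\Omega\times(0,\infty),\\
u_t+(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0&\text{in }\Omega\times(0,\infty),\\
(\nabla n-nS(x,n,c)\nabla c)\cdot\nu=\partial_\nu c=0,\quad u=0&\text{on }\partial\Omega\times(0,\infty),\\
(n,c,u)(\cdot,0)=(n_0,c_0,u_0)&\text{in }\Omega.
\end{cases}
\end{align}
The prototype is $S=I$ and $f(c)=c$. Matrix-valued sensitivities arise for cells swimming near surfaces (\cite{XO}). Throughout, $\Omega\subset\R^3$ is a smooth bounded domain, $\Phi\in C^2(\Ob)$, the function $f\in C^1([0,\infty))$ is nonnegative with $f(0)=0$, and $S\in C^2(\Ob\times[0,\infty)^2;\R^{3\times3})$ satisfies
\begin{align}\label{S}
\sup_{\Ob\times[0,\infty)\times[0,M]}\big(|S|+(1+n)|\partial_nS|+|\partial_cS|\big)<\infty\qquad\text{for all }M>0.
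\end{align}
The initial data are such that
\begin{align}\label{data}
0\le n_0\in L^1(\Omega),\qquad 0\le c_0\in L^\infty(\Omega)\cap W^{1,2}(\Omega),\qquad u_0\in L^2_\sigma(\Omega).
\end{align}

Two classical theorems govern weak solutions of the Navier--Stokes equations alone. The first says that a weak solution obeying the energy inequality agrees with the strong solution for as long as the latter exists (\cite{Leray}, \cite{Serrin}). The second, Leray's structure theorem, says that it is smooth outside a closed set of times. This set has $\frac12$-dimensional Hausdorff measure zero (\cite{Leray}, \cite{Scheffer}) and box dimension at most $\frac12$ (\cite{RS}). Since the second theorem is derived from the first, it applies to each weak solution with the strong energy inequality, however that solution was obtained.

For \eqref{prob}, only part of this theory has been available. In convex domains, and for the prototype among other cases, Winkler constructed global weak solutions (\cite{W16}), showed that they become smooth eventually (\cite{W17}) and proved that they are smooth on an open set of times of full measure (\cite{W23}). Fuest \cite{Fuest} then showed that the exceptional set is $\mathcal H^{1/2}$-null. The last two results rest on estimates for one regularized problem and concern its limit only. In \cite[Remark~1.2]{Fuest} it is asked whether they hold for other solutions too, and weak--strong uniqueness is named as a possible but ambitious route.

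More recent advances do not answer this question. The space-time partial regularity theorems in \cite{CLWW} and \cite{CY} concern suitable solutions, which by definition satisfy a local entropy inequality tailored to the prototype. Shi, Wang and Yang have proved global classical solvability of the prototype with a Stokes fluid in $\R^3$ (\cite{SWY1}) and without fluid in bounded domains of any dimension (\cite{SWY2}), with uniqueness among classical solutions.

For general $S$, no entropy is known at all. This led Winkler \cite{W15} to introduce \emph{generalized solutions}, in which $\ln(n+1)$ is merely a supersolution and the mass does not exceed its initial value. The chemotactic flux need not even be integrable. Concepts of this kind are now widely used (\cite{LW}). Their justification in \cite[Lemma~2.1]{W15} is that a generalized solution is classical if it happens to be smooth. That statement leaves room for rough generalized solutions alongside a classical one.

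Our first result excludes this. The solution concepts are specified in Definitions~\ref{def:sol} and~\ref{def:strong}. A \emph{strong} solution is a classical one which, for some $\Lambda>0$ and $\gamma\in(0,1)$, satisfies
\begin{align}\label{strong}
\|\nb(t)\|_{L^\infty(\Omega)}+\|\nabla\cb(t)\|_{L^\infty(\Omega)}^2+\|\ub(t)\|_{L^\infty(\Omega)}^2\le\Lambda t^{-\gamma}.
\end{align}
The exponent $\gamma=1$ would be the scale-invariant one.

\begin{theorem}\label{th:unique}
Let $(\nb,\cb,\ub)$ be a strong solution of \eqref{prob} on $(0,T)$. Then every generalized solution with the same initial data coincides with $(\nb,\cb,\ub)$ a.e.\ in $\Omega\times(0,T)$. So does every weak solution with these data that satisfies the energy inequality \eqref{energy} for $s=0$.

The statement on generalized solutions also holds for the Stokes variant of \eqref{prob} and, in every space dimension, for the fluid-free variant.
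\end{theorem}

Our second result answers the question from \cite{Fuest}. By a \emph{weak} solution we mean a distributional one with $\nabla\sqrt{n+1}\in L^2_\loc(\Ob\times[0,\infty))$ whose velocity satisfies the strong energy inequality. No inequality is imposed on the first two equations.

\begin{theorem}\label{th:structure}
Let $(n,c,u)$ be any weak solution of \eqref{prob}. Then there is a relatively closed set $\Sigma\subset(0,\infty)$ with the following properties.
\begin{enumerate}
\item After modification on a null set, $(n,c,u)$ belongs to $C^{2,1}(\Ob\times E;\R^5)$, where $E\defs(0,\infty)\setminus\Sigma$, and together with some $P\in C^{1,0}(\Ob\times E)$ it solves \eqref{prob} classically there.
\item For each $T>0$, the set $\Sigma\cap(0,T]$ can be covered by $o(\tau^{-1/2})$ intervals of length $\tau$ as $\tau\searrow0$. In particular, $\mathcal H^{1/2}(\Sigma)=0$.
\item If $\limsup_{t\to\infty}\int_t^{t+1}\!\io|\nabla\sqrt{n+1}|^2<\infty$, then $\Sigma$ is bounded.
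\end{enumerate}
Moreover, let $p\in(\frac32,3]$. Then \textup{(i)} and \textup{(ii)}, with $\frac12$ replaced by $\frac3{2p}$, hold for every generalized solution which conserves mass, satisfies \eqref{energy} for a.e.\ $s>0$ and has $n\in L^1_\loc([0,\infty);L^p(\Omega))$.
\end{theorem}

In combination with \cite{SWY2}, these theorems identify the weak and generalized solutions of the fluid-free prototype.

\begin{corollary}\label{cor}
Consider the fluid-free variant of \eqref{prob} with $S=I$ and $f(c)=c$.
\begin{enumerate}
\item In any dimension, if $n_0,c_0\in C^{2+\theta}(\Ob)$ for some $\theta\in(0,1)$ and $\partial_\nu n_0=\partial_\nu c_0=0$, then there is exactly one generalized solution, and it is classical.
\item In three dimensions, every weak solution with data as in \eqref{data} is classical in $\Ob\times(0,\infty)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Every weak energy solution in the sense of \cite[Definition~4.1]{Fuest} is a weak solution in our sense. It also meets the hypothesis in (iii), since it satisfies $\mathcal F'+\frac1K\mathcal D\le K$ for an entropy $\mathcal F$ and a dissipation $\mathcal D\ge\io\frac{|\nabla n|^2}n$ with $-C\le\mathcal F\le C(\mathcal D+1)$. Hence the whole of \cite[Theorem~1.1]{Fuest} holds for all such solutions.

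The choice $n=c=0$ shows that Theorem~\ref{th:structure} contains the Navier--Stokes result, under the usual hypothesis on the energy. We do not decide whether $\Sigma$ can be nonempty, and we prove no uniqueness beyond a singular time. Nor do we prove new existence results for weak solutions: for general $S$ and large data, it remains open whether solutions as in Theorem~\ref{th:structure} exist globally.
\end{remark}

\paragraph{Main ideas.}
The usual relative entropy $\io n\ln\frac n{\nb}$ leads to the term $\io n|\nabla(c-\cb)|^2$, which carries the unbounded density of the weak solution as a weight. We exchange the roles of the two solutions and use
\[
H\defs\io(\nb+1)\ln\frac{\nb+1}{n+1}.
\]
This quantity is linear in $\ln(n+1)$, so a supersolution property suffices to estimate it, and the resulting weight is $\nb+1$. Logarithmic relative entropies of this type were used for a predator--prey model in \cite{HLP} and for a Cahn--Hilliard model with chemotaxis in \cite{LRS}. See also \cite{HJ} for weak--strong uniqueness in a compressible chemotaxis model. Three further ingredients are needed here.

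First, at almost every time a weak solution only has $n\in L^3(\Omega)$, so the strong solution issuing from such a state may be unbounded. We therefore study
\[
Y\defs H+\lambda(t)\io(c-\cb)^2+\io|u-\ub|^2,\qquad\lambda(t)\sim t^{-\gamma}.
\]
The singular weight is decreasing and integrable, and it is compensated at $t=0$ by the a priori bound $\io(c-\cb)^2\le Ct$.

Second, we have to show that weak solutions obey the chain rule for $\ln(n+1)$. For an equation with drift $V$, this is known when $n|V|^2$ is integrable (\cite{Porretta}), but our hypotheses do not provide integrability of $n|u|^2$. Lemma~\ref{lm:chain} shows, through a pointwise estimate for mollifications, that in three dimensions finite Fisher information and $V\in L^2_tL^q_x$ with some $q>3$ are enough.

Third, we assume no higher integrability of $\nabla c$. We obtain H\"older continuity of $c$ at suitably selected times from the behavior of $n$ and $u$ just before those times, in the spirit of Hedberg's inequality \cite{Hedberg}. This gives a regularity criterion involving $n$ and $u$ only (Lemma~\ref{lm:crit}).

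\paragraph{Plan of the paper.}
Section~\ref{sec:sol} fixes the solution concepts. Section~\ref{sec:rel} contains the relative entropy estimate, and Section~\ref{sec:chain} shows that it applies to weak solutions. In Section~\ref{sec:local} we construct strong solutions from rough data. Section~\ref{sec:sing} bounds the temporal singular set and completes the proofs.

\paragraph{Notation.}
We write $\|\cdot\|_q$ for the norm in $L^q(\Omega)$, $[\cdot]_\alpha$ for the H\"older seminorm on $\Ob$, and $L^aL^b$ for $L^a_\loc([0,\infty);L^b(\Omega))$, with similar abbreviations for other spaces. The space $L^2_\sigma(\Omega)$ is the $L^2$ closure of the solenoidal fields in $C_c^\infty(\Omega;\R^3)$, so it is orthogonal to gradients. By $\mathcal P$, $A$ and $e^{t\Delta}$ we denote the Helmholtz projection, the Stokes operator and the Neumann heat semigroup. Constants $C$ may change from line to line. We say that \emph{$w_t=\nabla\cdot F+g$ holds weakly with initial value $w_0$} if
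\[
-\iio w\varphi_t-\io w_0\varphi(\cdot,0)=\iio(g\varphi-F\cdot\nabla\varphi)\qquad\text{for all }\varphi\in C_c^\infty(\Ob\times[0,\infty)).
\]

\section{Solution concepts}\label{sec:sol}
To a triple $(n,c,u)$ we associate
\begin{align}\label{zV}
z\defs\ln(n+1),\qquad B\defs\frac n{n+1}S(x,n,c),\qquad V\defs B\nabla c+u.
\end{align}
As $u$ is solenoidal, the first equation in \eqref{prob} can be written as $n_t=\nabla\cdot\big((n+1)(\nabla z-V)\big)$.

\begin{definition}\label{def:sol}
Let $0\le n\in L^1L^1$, $0\le c\in L^\infty L^\infty\cap L^2W^{1,2}$ and $u\in L^\infty L^2_\sigma\cap L^2W_0^{1,2}$ with $nu\in L^1L^1$. Suppose that $c_t=\nabla\cdot(\nabla c-cu)-nf(c)$ holds weakly with initial value $c_0$ and that
\begin{align}\label{fluid}
-\iio u\cdot\varphi_t-\io u_0\cdot\varphi(\cdot,0)=\iio\big((u\otimes u-\nabla u):\nabla\varphi+n\nabla\Phi\cdot\varphi\big)
\end{align}
for all solenoidal $\varphi\in C_c^\infty(\Omega\times[0,\infty);\R^3)$. The \emph{energy inequality} for the time $s\ge0$ reads
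\begin{align}\label{energy}
\frac12\|u(t)\|_2^2+\int_s^t\|\nabla u\|_2^2\le\frac12\|u(s)\|_2^2+\int_s^t\!\io nu\cdot\nabla\Phi\qquad\text{for a.e.\ }t>s,
\end{align}
where $u(0)\defs u_0$.
\begin{enumerate}
\item We call $(n,c,u)$ a \emph{weak solution} if $\sqrt{n+1}\in L^2W^{1,2}$ and $n\nabla c\in L^1L^1$, if $n_t=\nabla\cdot(\nabla n-nS\nabla c-nu)$ holds weakly with initial value $n_0$, and if \eqref{energy} holds for a.e.\ $s>0$.
\item We call $(n,c,u)$ a \emph{generalized solution} if $z\in L^2W^{1,2}$ and $n\in L^1L^{3/2}$, if \eqref{energy} holds for $s=0$, if $\io n(t)\le\io n_0$ for a.e.\ $t>0$, and if, with $z_0\defs\ln(n_0+1)$,
\begin{align}\label{super}
-\iio z\varphi_t-\io z_0\varphi(\cdot,0)\ge\iio(\nabla z-V)\cdot(\varphi\nabla z-\nabla\varphi)
\end{align}
for all nonnegative $\varphi\in C_c^\infty(\Ob\times[0,\infty))$.
\end{enumerate}
\end{definition}

In the \emph{fluid-free variant}, $u\equiv0$ and the fluid equation is dropped. In the \emph{Stokes variant}, the convection term in the fluid equation is dropped, and all conditions on $u$ are replaced by
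\begin{align}\label{stokes}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}\mathcal P\big(n(s)\nabla\Phi\big)\,\mathrm ds.
\end{align}
Here $e^{-tA}\mathcal P$ maps $L^1$ to $L^2_\sigma$ with norm at most $Ct^{-3/4}$, by duality. In both variants we do \emph{not} require $n\in L^1L^{3/2}$ of generalized solutions.

The fluid-free generalized solutions are those of \cite[Definition~2.3]{W15} for the function $\phi(s)=\ln(s+1)$ used in the existence proof there. The test functions in \cite{W15} satisfy $\partial_\nu\varphi=0$, but this makes no difference, because one can approximate $\varphi$ by $e^{\eps\Delta}\varphi$.

\begin{definition}\label{def:strong}
Let $T\in(0,\infty)$. A \emph{strong solution} on $(0,T)$ is a triple $(\nb,\cb,\ub)\in C^{2,1}(\Ob\times(0,T);\R^5)$ with $\nb\ge0$ and with $\cb\ge0$ bounded which, together with some pressure in $C^{1,0}(\Ob\times(0,T))$, solves the equations and boundary conditions in \eqref{prob} classically, satisfies \eqref{strong} in $(0,T)$, and tends to $(n_0,c_0,u_0)$ in $L^p\times L^2\times L^2$ as $t\searrow0$ for some $p>1$.
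\end{definition}

The signal equation can be tested by functions of its solution, thanks to the following standard fact.

\begin{lemma}\label{lm:test}
Let $w\in L^\infty L^\infty\cap L^2W^{1,2}$, $F\in L^2L^2$ and $g\in L^1L^1$, and let $w_t=\nabla\cdot F+g$ hold weakly with initial value $w_0\in L^\infty(\Omega)$. Then for $\psi\in C^2(\R)$ and a.e.\ $t>0$,
\[
\io\psi(w(t))-\io\psi(w_0)=\int_0^t\!\io\big(g\psi'(w)-\psi''(w)F\cdot\nabla w\big).
\]
\end{lemma}
\begin{proof}
The function $w_\eps\defs e^{\eps\Delta}w$ is absolutely continuous in time, and
$\ddt\io\psi(w_\eps)=\io(g\zeta_\eps-F\cdot\nabla\zeta_\eps)$ with $\zeta_\eps\defs e^{\eps\Delta}\psi'(w_\eps)$. On finite time intervals, $\zeta_\eps$ is uniformly bounded and converges to $\psi'(w)$ in $L^2W^{1,2}$ as $\eps\searrow0$. We may thus integrate and pass to the limit.
\end{proof}

We apply this to $c$ with $\psi(c)=(c-\|c_0\|_\infty)_+^3$ and with $\psi(c)=c^2$. The transport term vanishes because $u(t)\in L^2_\sigma(\Omega)$. Thus every weak or generalized solution satisfies
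\begin{align}\label{cbasic}
0\le c\le\|c_0\|_\infty\qquad\text{and}\qquad\int_0^\infty\|\nabla c\|_2^2\le\frac12\|c_0\|_2^2.
\end{align}

\section{A relative entropy inequality}\label{sec:rel}
In this section, $(n,c,u)$ is a generalized solution and $(\nb,\cb,\ub)$ is a strong solution on $(0,T)$ with the same initial data. We define $\zb$, $\bar B$ and $\bar V$ as in \eqref{zV} and let $M$ be a common bound for $c$ and $\cb$. We set
\[
N\defs\nb+1,\qquad\ell\defs z-\zb,\qquad h\defs N(e^\ell-1-\ell),\qquad w\defs c-\cb,\qquad v\defs u-\ub.
\]
After enlarging $\Lambda$, the function $\lambda(t)\defs\Lambda t^{-\gamma}$ satisfies
\begin{align}\label{lambda}
\|N\|_\infty+\|\nabla\cb\|_\infty^2+\|\ub\|_\infty^2\le\lambda\qquad\text{in }(0,T).
\end{align}
In particular, $\lambda\ge1$. Our functionals are
\[
H\defs-\io N\ell\qquad\text{and}\qquad Y\defs H+\lambda\|w\|_2^2+\|v\|_2^2.
\]
Constants may depend on both solutions and on $T$. We first record what $H$ controls.

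\begin{lemma}\label{lm:point}
We have $0\le\io h\le H\le C$ a.e.\ in $(0,T)$. Moreover, a.e.\ in $\Omega\times(0,T)$,
\begin{gather}
|n-\nb|\le C\sqrt{Nh}\ \text{ where }\ell\le1,\qquad 0\le n-\nb\le Ch\ \text{ where }\ell>1,\label{split}\\
N|B-\bar B|^2\le C(h+Nw^2).\label{Bdiff}
\end{gather}
\end{lemma}
\begin{proof}
Since $n-\nb=N(e^\ell-1)$, we have $h=n-\nb-N\ell$. Together with $\io n\le\io n_0=\io\nb$, this gives $\io h\le H$. As $z\ge0$, also $H\le\io N\ln N$, which is bounded because $N$ is bounded in some $L^p(\Omega)$ with $p>1$.

The estimates \eqref{split} follow from the elementary inequalities
\[
\min\{\ell^2,1\}\le C(e^\ell-1-\ell)\ \text{ on }\R,\qquad|e^\ell-1|\le e\min\{|\ell|,1\}\ \text{ for }\ell\le1,
\]
and $e^\ell-1\le C(e^\ell-1-\ell)$ for $\ell>1$. By \eqref{S}, the matrix $B$ is a bounded and Lipschitz continuous function of $(z,c)\in[0,\infty)\times[0,M]$, uniformly in $x$. Hence
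\begin{align}\label{Blip}
|B-\bar B|\le C\big(\min\{|\ell|,1\}+|w|\big),
\end{align}
and \eqref{Bdiff} follows.
\end{proof}

The next lemma is the only place where the first equation is used for the generalized solution.

\begin{lemma}\label{lm:H}
For a.e.\ $0<s<t<T$,
\begin{align}\label{Hineq}
H(t)\le H(s)+C\int_s^t\lambda\big(\|\nabla w\|_2^2+Y\big).
\end{align}
Moreover, $H(s)\to0$ as $s\searrow0$ outside a null set.
\end{lemma}
\begin{proof}
By approximation, \eqref{super} holds for $\varphi=\zeta N$ with $0\le\zeta\in C_c^\infty((0,T))$. We have $\nabla N=N\nabla\zb$ and $N_t=\nabla\cdot(N(\nabla\zb-\bar V))$, and the latter flux has vanishing normal component. Therefore, in $\mathcal D'((0,T))$,
\[
\ddt\io Nz\ge-\io N(\nabla\zb-\bar V)\cdot\nabla z+\io N(\nabla z-V)\cdot\nabla\ell,
\qquad
\ddt\io N\zb=-\io N(\nabla\zb-\bar V)\cdot\nabla\zb.
\]
Subtracting, we obtain
\[
H'\le-\io N|\nabla\ell|^2+\io N(V-\bar V)\cdot\nabla\ell\le\frac14\io N|V-\bar V|^2.
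\]
Here $V-\bar V=B\nabla w+(B-\bar B)\nabla\cb+v$. By \eqref{lambda} and \eqref{Bdiff},
\[
\io N|V-\bar V|^2\le C\lambda\Big(\|\nabla w\|_2^2+\io h+\lambda\|w\|_2^2+\|v\|_2^2\Big),
\]
which proves \eqref{Hineq}.

As $s\searrow0$, we have $N(s)\to n_0+1$ in $L^p(\Omega)$ and hence $\io N\zb\to\io(n_0+1)z_0$. For each nonnegative $\varphi\in C^\infty(\Ob)$, \eqref{super} gives $\io z(s)\varphi\ge\io z_0\varphi-o(1)$ outside a null set of times. The mass bound shows that $z(s)$ is bounded in $L^{p/(p-1)}(\Omega)$. Approximating $n_0+1$ in $L^p(\Omega)$ by a sequence of such $\varphi$, we infer $\liminf_{s\searrow0}\io Nz\ge\io(n_0+1)z_0$. Thus $\limsup_{s\searrow0}H\le0$, while $H\ge0$ by Lemma~\ref{lm:point}.
\end{proof}

The gradient term in \eqref{Hineq} is absorbed by means of the signal equation.

\begin{lemma}\label{lm:w}
We have $\|w(t)\|_2^2\le Ct$ for a.e.\ $t\in(0,T)$, and for a.e.\ $0<s<t<T$,
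\begin{align}\label{wineq}
\lambda(t)\|w(t)\|_2^2+\int_s^t\lambda\|\nabla w\|_2^2\le\lambda(s)\|w(s)\|_2^2+C\int_s^t\lambda Y.
\end{align}
\end{lemma}
\begin{proof}
On $[0,T)$, the equation $w_t=\nabla\cdot(\nabla w-wu-\cb v)-(nf(c)-\nb f(\cb))$ holds weakly with initial value $0$. By Lemma~\ref{lm:test}, $\|w\|_2^2$ agrees a.e.\ with an absolutely continuous function vanishing at $0$, and Young's inequality gives
\[
\ddt\|w\|_2^2+\|\nabla w\|_2^2\le M^2\|v\|_2^2+2\io|nf(c)-\nb f(\cb)|\,|w|.
\]
The right-hand side is bounded, as are both masses and $\|v\|_2$. This proves the first claim. From \eqref{split}, \eqref{lambda} and $|w|\le M$ we also get
\[
|nf(c)-\nb f(\cb)|\,|w|\le C|n-\nb|\,|w|+C\nb w^2\le C(h+\lambda w^2).
\]
Hence the right-hand side is at most $CY$. We multiply by $\lambda$ and use $\lambda'\le0$ to obtain \eqref{wineq}.
\end{proof}

For the velocity we follow the classical argument, with additional care for the buoyancy force.

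\begin{lemma}\label{lm:v}
For a.e.\ $t\in(0,T)$,
\begin{align}\label{vineq}
\|v(t)\|_2^2\le C\int_0^t\big(\lambda+\|n\|_{3/2}\big)Y.
\end{align}
\end{lemma}
\begin{proof}
By H\"older's inequality,
\begin{align}\label{interp}
\|g\|_{6/5}^2\le\|g\|_1\|g\|_{3/2}\qquad\text{for }g\in L^{3/2}(\Omega),
\end{align}
so $n\in L^2L^{6/5}$. We take $u$ to be weakly continuous in $L^2(\Omega)$, with $u(0)=u_0$. Since $\|\nb\|_\infty$ is integrable, $\ub$ lies in $L^2((0,T);W_0^{1,2})$ and satisfies the energy equality from time $0$.

By density, we may test \eqref{fluid} with $\ub$ on $[s,t]\subset(0,T)$. We also test the equation for $\ub$ with $u$ and add. This yields
\[
\Big[\io u\cdot\ub\Big]_s^t=\int_s^t\!\io\Big(-2\nabla u:\nabla\ub-\big((v\cdot\nabla)v\big)\cdot\ub+(n\ub+\nb u)\cdot\nabla\Phi\Big).
\]
In view of \eqref{lambda}, all integrals converge as $s\searrow0$, and $\io u(s)\cdot\ub(s)\to\|u_0\|_2^2$. Subtracting the limit identity from the sum of the two energy relations, we find
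\[
\frac12\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\le\int_0^t\!\io\big((v\cdot\nabla)v\big)\cdot\ub+\int_0^t\!\io(n-\nb)\nabla\Phi\cdot v.
\]
The first spatial integral on the right is at most $\frac12\|\nabla v\|_2^2+\frac\lambda2\|v\|_2^2$. We split the second according to \eqref{split}. The set $\{\ell\le1\}$ contributes at most $C\io\sqrt{\lambda h}\,|v|\le C\lambda Y$. On $\{\ell>1\}$ we have $0\le n-\nb\le\min\{Ch,n\}$. By \eqref{interp} and the Sobolev inequality, this set contributes at most
\[
C\Big(\|n\|_{3/2}\io h\Big)^{1/2}\|\nabla v\|_2\le\frac12\|\nabla v\|_2^2+C\|n\|_{3/2}Y.\qedhere
\]
\end{proof}

Together, the three estimates give uniqueness.

\begin{lemma}\label{lm:unique}
We have $(n,c,u)=(\nb,\cb,\ub)$ a.e.\ in $\Omega\times(0,T)$. The same holds for the fluid-free variant in any dimension and for the Stokes variant.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lm:point} and~\ref{lm:w}, $Y$ is bounded and $\lambda(s)\|w(s)\|_2^2\le Cs^{1-\gamma}$. We add a large multiple of \eqref{wineq} to \eqref{Hineq}, so that the gradient terms are absorbed, and let $s\searrow0$. This gives
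\begin{align}\label{Hw}
H(t)+\lambda(t)\|w(t)\|_2^2\le C\int_0^t\lambda Y\qquad\text{for a.e.\ }t\in(0,T).
\end{align}
With \eqref{vineq}, we get $Y(t)\le C\int_0^t(\lambda+\|n\|_{3/2})Y$. The coefficient is integrable, so $Y=0$ by Gr\"onwall's lemma. Hence $w$, $v$ and $h$ vanish, and $h=0$ means $n=\nb$.

The proof of \eqref{Hw} uses neither the dimension nor $n\in L^1L^{3/2}$, and it uses the velocities only through $v,u\in L^\infty((0,T);L^2_\sigma)$ and the regularity of $\ub$. This settles the fluid-free variant. In the Stokes variant, \eqref{split} and Lemma~\ref{lm:point} give $\|n-\nb\|_1\le C\sqrt H$. Then \eqref{stokes} implies $\|v(t)\|_2^2\le C\esssup_{(0,t)}H$. So $Z(t)\defs\esssup_{(0,t)}Y$ satisfies $Z(t)\le C\int_0^t\lambda Z$ and vanishes.
\end{proof}

\begin{remark}
In this section, the bounds on the derivatives of $S$ in \eqref{S} were needed only for \eqref{Blip}. If $\nb$ is bounded, then \eqref{Blip} already follows from boundedness of $S$, because $n$ is bounded on $\{|\ell|\le1\}$. Hence uniqueness relative to bounded strong solutions holds for all $S$ and $f$ admitted in \cite[Theorem~1.1]{W15}.
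\end{remark}

\section{Weak solutions are generalized solutions}\label{sec:chain}
We begin with some integrability that comes for free.

\begin{lemma}\label{lm:int}
Every weak solution conserves mass and satisfies $n\in L^1L^3$ and $V\in L^2L^{16/5}$.
\end{lemma}
\begin{proof}
Test functions depending on time only give $\io n(t)=\io n_0$ for a.e.\ $t>0$. Thus $\sqrt{n+1}$, like $u$, belongs to $L^\infty L^2\cap L^2W^{1,2}\subset L^2L^6\cap L^{8/3}L^4$. In particular, $n\in L^1L^3\cap L^{4/3}L^2$. It remains to show $\nabla c\in L^2L^{16/5}$.

We use the Gagliardo--Nirenberg inequality $\|\nabla g\|_{2b}^2\le C\|g\|_\infty\|g\|_{W^{2,b}(\Omega)}$. Since $e^{t\Delta}c_0\in L^\infty L^\infty\cap L^2W^{2,2}$, it gives $\nabla e^{t\Delta}c_0\in L^4L^4$. The bounded function $\tilde c\defs c-e^{t\Delta}c_0$ solves the Neumann heat equation with zero initial value and source $-u\cdot\nabla c-nf(c)$. Suppose that $u\cdot\nabla c\in L^aL^b$ for some $a\in(1,\frac43]$ and $b\in(1,2]$. Then $\tilde c\in L^aW^{2,b}$ by maximal regularity (\cite{HP}), and so $\nabla c\in L^{2a}L^{2b}$.

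From $u\in L^{8/3}L^4$ and $\nabla c\in L^2L^2$, we may take $(a,b)=(\frac87,\frac43)$, which gives $\nabla c\in L^{16/7}L^{8/3}$. This in turn permits $(a,b)=(\frac{16}{13},\frac85)$, which gives $\nabla c\in L^{32/13}L^{16/5}$.
\end{proof}

What matters is that $\frac{16}5>3$.

\begin{lemma}\label{lm:chain}
Let $\varrho\ge1$ with $\sqrt\varrho\in L^2W^{1,2}$, let $J\in L^1L^1$, and let $\varrho_t=\nabla\cdot J$ hold weakly with initial value $1\le\varrho_0\in L^1(\Omega)$. Suppose that
\[
|J|\le K\sqrt\varrho\,|\nabla\sqrt\varrho|+\varrho U
\]
with $K>0$ and $0\le U\in L^2L^q$ for some $q\in(3,\infty)$. Then for all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$,
\begin{align}\label{chain}
-\iio\varphi_t\ln\varrho-\io\varphi(\cdot,0)\ln\varrho_0=\iio\Big(\frac{J\cdot\nabla\varrho}{\varrho^2}\varphi-\frac{J\cdot\nabla\varphi}\varrho\Big).
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: the interior.} Let $\varphi$ be Lipschitz with compact support in $\Omega\times[0,\infty)$. Let $\eta$ be the standard mollifier, proportional to $\exp(-1/(1-|x|^2))$ in the unit ball. It satisfies $|\nabla\eta|\le C_\mu\eta^{1-\mu}$ for each $\mu\in(0,1)$. A subscript $\eps$ denotes spatial convolution with $\eps^{-3}\eta(\cdot/\eps)$, and $\langle\cdot\rangle$ denotes the average over $B_\eps(x)$.

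For small $\eps$ we have $\partial_t\varrho_\eps=\nabla\cdot J_\eps$ near the support of $\varphi$, so \eqref{chain} holds for $\varrho_\eps$, $J_\eps$ and $(\varrho_0)_\eps$. Since $\varrho_\eps\ge1$, we can pass to the limit in all terms except possibly the one containing $J_\eps\cdot\nabla\varrho_\eps/\varrho_\eps^2$. Along a subsequence this quotient converges a.e., and we shall dominate it.

Put $F\defs\langle|\nabla\sqrt\varrho|^2\rangle$ and $\kappa\defs1+\eps^2F/\varrho_\eps$. By the Cauchy--Schwarz inequality,
\begin{align}\label{CS}
|\nabla\varrho_\eps|\le2\big(\sqrt\varrho\,|\nabla\sqrt\varrho|\big)_\eps\le C\sqrt{\varrho_\eps F}.
\end{align}
The Sobolev--Poincar\'e inequality on $B_\eps(x)$ gives $\langle|\sqrt\varrho-(\sqrt\varrho)_\eps(x)|^6\rangle^{1/6}\le C\eps\sqrt F$. As $(\sqrt\varrho)_\eps\le\sqrt{\varrho_\eps}$, we deduce
\begin{align}\label{SP}
\langle\varrho\rangle\le\langle\varrho^3\rangle^{1/3}\le C\kappa\varrho_\eps.
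\end{align}
Let $\vartheta\defs\frac3{2q}<\frac12$ and $\mu\defs\frac12-\vartheta$. H\"older's inequality and \eqref{SP} yield
\begin{align}
(\varrho U)_\eps&\le\varrho_\eps^{1-\vartheta}\big((\varrho^3)_\eps\big)^{\vartheta/3}\big((U^q)_\eps\big)^{1/q}\le C\varrho_\eps\kappa^\vartheta\langle U^q\rangle^{1/q},\label{rU}\\
|\nabla\varrho_\eps|&\le C\eps^{-1}\varrho_\eps^{1-\mu}\langle\varrho\rangle^\mu\le C\eps^{-1}\varrho_\eps\kappa^\mu.\label{grad2}
\end{align}
We claim that $\kappa^\vartheta|\nabla\varrho_\eps|\le C\sqrt{\varrho_\eps F}$. If $\kappa\le2$, this is \eqref{CS}. If $\kappa>2$, then $\kappa\le2\eps^2F/\varrho_\eps$, and the claim follows from \eqref{grad2} and $\vartheta+\mu=\frac12$. Combining it with \eqref{CS} and \eqref{rU}, we arrive at
\[
\frac{|J_\eps|\,|\nabla\varrho_\eps|}{\varrho_\eps^2}\le C\,\frac{\varrho_\eps F+\varrho_\eps^{3/2}\sqrt F\,\langle U^q\rangle^{1/q}}{\varrho_\eps^2}\le C\big(F+\langle U^q\rangle^{2/q}\big).
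\]
The right-hand side converges in $L^1$ on the support of $\varphi$. Indeed, $\langle U^q\rangle^{2/q}\to U^2$ in $L^{q/2}$ at a.e.\ time, with norms bounded by the integrable function $\|U\|_q^2$. Vitali's theorem now gives \eqref{chain}.

\emph{Step 2: the boundary.} By a partition of unity, it remains to treat $\varphi$ supported in a small neighborhood in which, after a rigid motion, $\Omega=\{x_3>\omega(x_1,x_2)\}$ with smooth $\omega$. The map $X(x)\defs(x_1,x_2,x_3-\omega(x_1,x_2))$ has Jacobian determinant $1$. Hence passing to $\varrho\circ X^{-1}$ and $(DX\,J)\circ X^{-1}$ preserves the weak equation, the hypotheses (up to constants) and the identity \eqref{chain}. So we may assume that the boundary is $\{x_3=0\}$.

We extend $\varrho$, $\varrho_0$, $U$, $J_1$, $J_2$ and $\varphi$ evenly across this plane, and $J_3$ oddly. Splitting test functions into even and odd parts shows that the weak equation holds in the doubled neighborhood, and the other hypotheses hold there as well. Step~1 applies and gives \eqref{chain} with both sides multiplied by two.
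\end{proof}

We call $t_0>0$ a \emph{restarting time} if $(n,c,u)(\cdot,t_0+\cdot)$ is a generalized solution with initial data $(n,c,u)(\cdot,t_0)$.

\begin{lemma}\label{lm:restart}
Every weak solution satisfies \eqref{super} with equality, and it is a generalized solution if \eqref{energy} holds for $s=0$. Almost every $t_0>0$ is a restarting time for it. The latter is also true for mass-conserving generalized solutions which satisfy \eqref{energy} for a.e.\ $s>0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:int}, Lemma~\ref{lm:chain} applies to $\varrho=n+1$, $J=\nabla\varrho-\varrho V$ and $U=|V|$. In this case \eqref{chain} is \eqref{super} with equality. The remaining requirements for generalized solutions follow from Lemma~\ref{lm:int} and $|\nabla z|\le2|\nabla\sqrt{n+1}|$.

Now let $t_0$ be a Lebesgue point of $t\mapsto(n,c,u)(t)\in L^1(\Omega;\R^5)$ at which \eqref{data} and \eqref{energy} hold and the mass equals $\io n_0$. We multiply the test functions by cutoffs in time that converge to the indicator function of $(t_0,\infty)$. In the limit we obtain \eqref{super} and the weak equations for $c$ and $u$ with initial time $t_0$.
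\end{proof}

\section{Strong solutions for rough data}\label{sec:local}
From now on we fix $p\in(\frac32,3]$ and set
\[
\sigma\defs2-\frac3p\in(0,1]\qquad\text{and}\qquad\alpha\defs\frac\sigma4.
\]
For $t\le1$, the Neumann heat kernel $G$ is symmetric and obeys $G+\sqrt t\,|\nabla_xG|\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}$ (see, e.g., \cite[Lemma~2.2]{SWY2}). We let $e^{t\Delta}\nabla\cdot F\defs-\io\nabla_yG\cdot F$. Then, for $1\le a\le b\le\infty$ and $t\le1$,
\begin{align}\label{heat}
\|e^{t\Delta}g\|_b+\sqrt t\,\|\nabla e^{t\Delta}g\|_b+\sqrt t\,\|e^{t\Delta}\nabla\cdot F\|_b\le Ct^{-\frac32(\frac1a-\frac1b)}\big(\|g\|_a+\|F\|_a\big).
\end{align}
Since $\io\nabla_xG\,\mathrm dy=0$, we also have $\|\nabla e^{t\Delta}g\|_\infty\le Ct^{(\alpha-1)/2}[g]_\alpha$. For $1<a<\infty$, the estimate \eqref{heat} holds with $e^{-tA}\mathcal P$ in place of $e^{t\Delta}$ (\cite{Giga}; the case $b=\infty$ follows by the Gagliardo--Nirenberg inequality).

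\begin{lemma}\label{lm:local}
For each $M>0$ there is $\delta>0$ with the following property. If $R\in(0,1]$, if the data \eqref{data} satisfy $c_0\le M$, and if
\begin{align}\label{small}
R^\sigma\|n_0\|_p+R^\alpha[c_0]_\alpha+R^{1/2}\|u_0\|_6\le\delta,
\end{align}
then \eqref{prob} has a strong solution on $(0,R^2)$.
\end{lemma}
\begin{proof}
\emph{Step 1: a fixed point.} With $\hat c\defs\min\{c_+,M\}$, put
\[
F\defs n_+S(\cdot,n_+,\hat c)\nabla c+nu\qquad\text{and}\qquad g\defs u\cdot\nabla c+n_+f(\hat c).
\]
Let $\Psi(n,c,u)$ be the triple with components
\begin{gather*}
e^{t\Delta}n_0-\int_0^te^{(t-s)\Delta}\nabla\cdot F\,\mathrm ds,\qquad e^{t\Delta}c_0-\int_0^te^{(t-s)\Delta}g\,\mathrm ds,\\
e^{-tA}u_0+\int_0^te^{-(t-s)A}\mathcal P\big(n\nabla\Phi-\nabla\cdot(u\otimes u)\big)\,\mathrm ds.
\end{gather*}
For a parameter $L\ge1$, we use the norm
\begin{align*}
\nn{(n,c,u)}\defs\esssup_{0<t<R^2}\Big\{&LR^\sigma\big(\|n\|_p+t^{\frac3{2p}}\|n\|_\infty\big)+\|c\|_\infty+R^\alpha t^{\frac{1-\alpha}2}\|\nabla c\|_\infty\\
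&+R^{\frac12}\big(\|u\|_6+t^{\frac14}\|u\|_\infty\big)\Big\}.
\end{align*}
Let $X_0\defs(0,e^{t\Delta}c_0,0)$. All time integrals vanish in $\Psi(X_0)$. Hence \eqref{small} provides $c_1>0$, independent of $L$, $R$ and $\delta$, such that
\[
\nn{\Psi(X_0)-X_0}\le c_1L\delta\qquad\text{and}\qquad R^\alpha t^{\frac{1-\alpha}2}\|\nabla e^{t\Delta}c_0\|_\infty\le c_1\delta.
\]
We work in the closed ball of radius $\rho\defs2c_1L\delta$ around $X_0$, assuming $\rho\le1$. Abbreviate $\beta(s)\defs(s/R^2)^{\alpha/2}\le1$. In this ball,
\[
\|\nabla c(s)\|_\infty+\|u(s)\|_\infty\le3\rho s^{-\frac12}\beta(s)\qquad\text{and}\qquad\|n(s)\|_\infty\le\rho L^{-1}s^{-1}\beta(s).
\]
Take two elements of the ball at distance $D$, and mark the second by a tilde. By \eqref{S}, the differences of $n_+S(\cdot,n_+,\hat c)$ and of $n_+f(\hat c)$ are at most $C(|n-\tilde n|+|\tilde n||c-\tilde c|)$. Therefore, at time $s$,
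\begin{align*}
\|F-\tilde F\|_b&\le C\rho D\,L^{-1}R^{-\sigma}s^{-\frac12-\frac32(\frac1p-\frac1b)}\beta(s)\qquad\text{for }b\in\{p,\infty\},\\
\|g-\tilde g\|_\infty&\le C(\rho+L^{-1})D\,s^{-1}\beta(s),\\
\|u\otimes u-\tilde u\otimes\tilde u\|_3+s^{\frac14}\|u\otimes u-\tilde u\otimes\tilde u\|_6&\le C\rho D\,R^{-1},\\
\|(n-\tilde n)\nabla\Phi\|_p&\le CL^{-1}D\,R^{-\sigma}.
\end{align*}
We insert these bounds into \eqref{heat} and its Stokes counterpart. For the $L^\infty$ norm of the first component, we use $b=p$ on $(0,\frac t2)$ and $b=\infty$ on $(\frac t2,t)$. For the $L^6$ and $L^\infty$ norms of the third component, we use the $L^3$ and $L^6$ bounds for the quadratic term, respectively. Both lead to the kernel $(t-s)^{-3/4}$. All time integrals converge, and since $t\le R^2\le1$, the images under $\Psi$ have distance at most $c_2(\rho+L^{-1})D$, with $c_2$ independent of $L$, $R$ and $\delta$.

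We fix first $L$ and then $\delta$ such that $c_2(\rho+L^{-1})\le\frac12$. Then $\Psi$ is a contraction of the ball into itself. Its fixed point $(\nb,\cb,\ub)$ satisfies \eqref{strong} with $\gamma=1-\alpha$. The same estimates, with $\beta(s)\to0$ as $s\searrow0$, show that it attains the initial data in $L^p\times L^\infty\times L^6$.

\emph{Step 2: signs.} On compact subintervals of $(0,R^2)$, the functions $\nb$ and $\cb$ are bounded weak solutions with bounded $F$ and $g$. Let $\psi\in C^2(\R)$ be convex and of linear growth, positive on $(-\infty,0)$ and zero on $[0,\infty)$. Since $f\ge0$ and $f(0)=0$, Lemma~\ref{lm:test} shows that $\io\psi(\nb)$, $\io\psi(\cb)$ and $\io\psi(M-\cb)$ are nonincreasing. All three tend to $0$ as $t\searrow0$. Thus $\nb\ge0$ and $0\le\cb\le M$, and the truncations can be removed.

\emph{Step 3: regularity.} Away from $t=0$, the functions $\nb$, $\nabla\cb$ and $\ub$ are bounded, and the usual bootstrap applies (\cite{LSU}, \cite{Lieberman}, \cite{Solonnikov}). H\"older and $L^q$ theory show that $\nb$, $\nabla\cb$, $\ub$ and $\nabla\ub$ are H\"older continuous. Schauder theory then puts $\cb$ and $\ub$ in $C^{2+\theta,1+\theta/2}$ for some $\theta\in(0,1)$ and yields the pressure. As $F$ is H\"older continuous, the estimates for conormal problems give $\nb\in C^{1+\theta,(1+\theta)/2}$. Finally, Schauder theory for the oblique derivative problem gives $\nb\in C^{2+\theta,1+\theta/2}$.
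\end{proof}

\section{Estimating the temporal singular set}\label{sec:sing}
In this section, $(n,c,u)$ is one of the solutions in Lemma~\ref{lm:restart}, so almost every time is a restarting time. We assume $n\in L^1L^p$ and fix $M>0$ with $c\le M$, as \eqref{cbasic} allows.

Let $E$ be the union of all open intervals in $(0,\infty)$ on which $(n,c,u)$ agrees a.e.\ with a classical solution, and let $\Sigma\defs(0,\infty)\setminus E$. These classical solutions are continuous and hence agree on overlaps, and so do their pressures once normalized to have mean zero. Thus $\Sigma$ is relatively closed and has property (i) of Theorem~\ref{th:structure}. The following criterion bounds its size.

\begin{lemma}\label{lm:crit}
There is $\eps>0$, depending only on $p$, $M$, $\Omega$, $S$, $f$ and $\Phi$, such that $t_\star\in E$ whenever, for some $r\in(0,1]$ with $r^2<t_\star$,
\begin{align}\label{crit}
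r^{-\frac3p}\int_{t_\star-r^2}^{t_\star}\|n\|_p+r^{-1}\int_{t_\star-r^2}^{t_\star}\|\nabla u\|_2^2\le\eps.
\end{align}
\end{lemma}
\begin{proof}
Let $y\defs r^\sigma\|n\|_p+r\|\nabla u\|_2^2$ on $(t_\star-r^2,t_\star)$ and $y\defs0$ elsewhere. Then \eqref{crit} says that $\int_\R y\le\eps r^2$. Let $R\defs\theta r$, with $\theta\in(0,\frac12)$ to be chosen.

By the Hardy--Littlewood inequality, the set of times $t$ with $\sup_{\tau>0}\frac1\tau\int_{t-\tau}^ty>1$ has measure at most $c_1\eps r^2$ for an absolute constant $c_1$. If $\eps<\theta^2/c_1$, we therefore find a restarting time $t_0\in(t_\star-R^2,t_\star)$ with
\begin{align}\label{good}
y(t_0)\le1\qquad\text{and}\qquad\int_{t_0-\tau}^{t_0}y\le\tau\quad\text{for all }\tau>0.
\end{align}
We may also assume that $c(t_0)$ is the value of the weakly continuous representative of $c$. The first inequality in \eqref{good} gives
\[
R^\sigma\|n(t_0)\|_p\le\theta^\sigma\qquad\text{and}\qquad R^{1/2}\|u(t_0)\|_6\le C\theta^{1/2}.
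\]

To estimate $c(t_0)$, put $t_1\defs t_0-\frac{r^2}2$, so that $t_1>t_\star-r^2$. Testing the signal equation with solutions of the backward heat equation gives
\[
c(t_0)=e^{\frac{r^2}2\Delta}c(t_1)-\int_{t_1}^{t_0}e^{(t_0-s)\Delta}\big(\nabla\cdot(cu)+nf(c)\big)\,\mathrm ds.
\]
We use \eqref{heat}, the semigroup property, the bound $c\le M$ and the interpolation inequality $[g]_\alpha\le C\|g\|_\infty^{1-\alpha}\|\nabla g\|_\infty^\alpha$. They yield
\[
[c(t_0)]_\alpha\le Cr^{-\alpha}+C\int_{t_1}^{t_0}(t_0-s)^{-\frac34-\frac\alpha2}\|u\|_6\,\mathrm ds+C\int_{t_1}^{t_0}(t_0-s)^{-1+\frac{\sigma-\alpha}2}\|n\|_p\,\mathrm ds.
\]
Here $\|u\|_6\le Cr^{-1/2}(1+y)$ and $\|n\|_p\le r^{-\sigma}y$. A dyadic decomposition and \eqref{good} show that
\[
\int_{t_1}^{t_0}(t_0-s)^{-a}(1+y(s))\,\mathrm ds\le C_ar^{2-2a}\qquad\text{for each }a\in(0,1).
\]
Both exponents above are of this form, since $\alpha<\min\{\frac12,\sigma\}$. We conclude that $[c(t_0)]_\alpha\le Cr^{-\alpha}$, that is, $R^\alpha[c(t_0)]_\alpha\le C\theta^\alpha$.

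The constants $C$ do not depend on $\theta$. So we can fix $\theta$, and afterwards $\eps$, in such a way that $(n,c,u)(t_0)$ satisfies \eqref{small}. Lemma~\ref{lm:local} then provides a strong solution on $(t_0,t_0+R^2)$ with these data, and by Lemma~\ref{lm:unique} it coincides with $(n,c,u)$. This interval contains $t_\star$.
\end{proof}

A covering argument as in the Navier--Stokes case turns the criterion into a bound on the dimension.

\begin{lemma}\label{lm:cover}
Let $d\defs\frac3{2p}$ and $T>0$. Then $\Sigma\cap(0,T]$ can be covered by $o(\tau^{-d})$ intervals of length $\tau$ as $\tau\searrow0$. In particular, $\mathcal H^d(\Sigma)=0$.
\end{lemma}
\begin{proof}
The function $g\defs\|n\|_p+\|\nabla u\|_2^2$ is integrable on $(0,T)$. Let $\tau\in(0,1]$. Since $r^{-1}\le r^{-3/p}$ for $r\le1$, Lemma~\ref{lm:crit} with $r=\sqrt\tau$ shows that
\[
\int_{t-\tau}^tg\ge\eps\tau^d\qquad\text{for all }t\in\Sigma\text{ with }t>\tau.
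\]
Choose a maximal family of points in $\Sigma\cap(0,T]$ with mutual distances at least $\tau$, and let $k(\tau)$ be their number. Then $2k(\tau)$ intervals of length $\tau$ cover $\Sigma\cap(0,T]$. At most one of the points lies in $(0,\tau]$. For the others, the intervals $(t-\tau,t)$ are disjoint, and their union $U_\tau$ satisfies
\[
(k(\tau)-1)\,\eps\tau^d\le\int_{U_\tau}g.
\]
This first gives $k(\tau)\le C\tau^{-d}$ and hence $|U_\tau|\le C\tau^{1-d}\to0$. It follows that $\int_{U_\tau}g\to0$, and so $k(\tau)\tau^d\to0$.
\end{proof}

The same criterion rules out singularities at large times.

\begin{lemma}\label{lm:eventual}
If $(n,c,u)$ is a weak solution with $\limsup_{t\to\infty}\int_t^{t+1}\|\nabla\sqrt{n+1}\|_2^2<\infty$, then $\Sigma$ is bounded.
\end{lemma}
\begin{proof}
In \eqref{super} we take test functions depending on time only. Using $\io u\cdot\nabla z=0$, Young's inequality, $0\le z\le n$ and \eqref{cbasic}, we obtain
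\[
\int_0^\infty\|\nabla z\|_2^2\le2\io n_0+C\int_0^\infty\|\nabla c\|_2^2<\infty.
\]
Let $\xi\defs\sqrt{n+1}$, let $a(t)$ be its spatial mean, and let $m$ be the spatial mean of $n_0$. By mass conservation, $a$ is bounded and $\|\nabla\xi\|_1\le C\|\nabla z\|_2$. Interpolating between the Sobolev--Poincar\'e inequalities for $L^{3/2}$ and $L^6$ gives
\[
\|\xi-a\|_4\le C\|\nabla z\|_2^{1/6}\|\nabla\xi\|_2^{5/6}.
\]
Hence $\int_t^{t+1}\|\xi-a\|_4^2\to0$ as $t\to\infty$. Since $\|n-m\|_2\le\|\xi^2-a^2\|_2\le\|\xi-a\|_4^2+2a\|\xi-a\|_2$, we infer
\begin{align}\label{nconv}
\int_t^{t+1}\|n-m\|_2\to0\qquad\text{as }t\to\infty.
\end{align}
In \eqref{energy} we may replace $n$ by $n-m$. By the Sobolev and Young inequalities, interpolation and mass conservation,
\[
\ddt\|u\|_2^2+\|\nabla u\|_2^2\le C\|n-m\|_{6/5}^2\le C\|n-m\|_2^{2/3}\qquad\text{in }\mathcal D'((0,\infty)).
\]
Together with \eqref{nconv} and Poincar\'e's inequality, this implies that $\|u(t)\|_2\to0$ outside a null set of times, and then that $\int_t^{t+1}\|\nabla u\|_2^2\to0$.

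We now apply Lemma~\ref{lm:crit} with $p=2$. For fixed $r$, the left-hand side of \eqref{crit} is at most $r^{1/2}m|\Omega|^{1/2}+o(1)$ as $t_\star\to\infty$. If $r$ is chosen small enough, \eqref{crit} thus holds for all large $t_\star$.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorem~\ref{th:unique}]
The statements on generalized solutions are Lemma~\ref{lm:unique}. The statement on weak solutions follows from it by Lemma~\ref{lm:restart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
By Lemmas~\ref{lm:int} and~\ref{lm:restart}, weak solutions satisfy the assumptions of this section with $p=3$. The generalized solutions in the last part of the theorem satisfy them with the given $p$. Property (i) holds by the definition of $\Sigma$, (ii) is Lemma~\ref{lm:cover}, and (iii) is Lemma~\ref{lm:eventual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
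By \cite[Theorem~1.1]{SWY2}, in a smooth bounded domain of any dimension, nonnegative data as in (i) give rise to a global nonnegative classical solution which belongs to $C([0,T];C(\Ob)\times C^1(\Ob))$ for each $T>0$. This solution is a generalized solution, and it is strong on every finite interval. So (i) follows from Theorem~\ref{th:unique}.

For (ii), we regard the weak solution as a solution of \eqref{prob} with $\Phi\equiv0$ and $u\equiv0$. By Theorem~\ref{th:structure} and Lemma~\ref{lm:restart}, there are arbitrarily small restarting times $t_0\in E$. By parabolic Schauder theory, $(n,c)(t_0)$ satisfies the hypotheses of (i) at each such time. Hence $(n,c)$ is classical for all $t>t_0$.
\end{proof}

\end{document}
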